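\documentclass{amsart}
\usepackage{amssymb,graphicx}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\Lori}{\mathop{\rotatebox[origin=c]{-90}{\Large$\geqslant$}}}
\newcommand{\kbox}{{\square}}
\newcommand{\ibox}{{\boxplus}}
\newcommand{\inqml}{\textsc{InqML}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\w}{\mathtt{w}}
\newcommand{\s}{\mathtt{s}}
\newcommand{\abar}{\mathbf{a}}
\newcommand{\bbar}{\mathbf{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
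\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Inquisitive bisimulation invariance by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciardelli and Otto showed that inquisitive modal logic, \inqml, expresses
exactly the bisimulation-invariant first-order properties of worlds, and the
bisimulation-invariant first-order inquisitive properties of states, over four
classes of two-sorted structures. We give a short, self-contained proof of this
theorem. It uses one auxiliary model, whose worlds are pairs of worlds arranged
in levels. Projection to the first coordinate is a bisimulation, and exchanging
the coordinates is a symmetry except at the bottom level. These two facts cover
all four classes and both kinds of property, with the original bound on modal
depth.
\end{abstract}

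\maketitle

\section{Introduction}

Inquisitive logic \cite{CR,CiardelliDiss} treats questions alongside statements
by evaluating formulae at sets of worlds, called information states. In its
modal version, \inqml, the successors of a world are themselves information
states. A model can therefore be presented to first-order logic, $\FO$, as a
structure with a sort of worlds and a sort of states, and one can ask which
first-order properties \inqml\ expresses. For basic modal logic the answer is
given by the theorems of van Benthem \cite{vB} and, over finite structures,
Rosen \cite{Rosen}; see \cite{OttoSurvey} for a recent account of such results.
Ciardelli and Otto \cite{CO} found the appropriate notion of bisimilarity
$\sim$ for \inqml\ and proved the following.

\begin{theorem}[Ciardelli--Otto]\label{main}
Let $\CC$ consist of all relational inquisitive models, of the finite ones, of
the locally full ones, or of the finite locally full ones. Let $\KK$ be a
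world-property or an inquisitive state-property over $\CC$. Then $\KK$ is
definable in \inqml\ if and only if it is $\FO$-definable and $\sim$-invariant
over $\CC$.
\end{theorem}

None of these classes is elementary, so van Benthem's compactness argument is
not available. The proof in \cite{CO} adapts Otto's elementary proof of the van
Benthem--Rosen theorem \cite{OttoNote}. It first establishes an
Ehrenfeucht--Fra\"\i ss\'e theorem for \inqml. Two $n$-bisimilar models are then
partially unfolded, stripped of the empty state so that Gaifman distance becomes
meaningful, and truncated. Each unfolding is compared with its truncation in a
first-order game, played in the presence of many spare copies of
both.\footnote{Abramsky and Marsden \cite{AM} isolate this step of Otto's method
as the \emph{workspace lemma}.} We know of no other proof of the full statement.
Mei{\ss}ner and Otto \cite{MO} obtain related characterisations from saturated
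pseudo-models, but these assume a stronger form of invariance and do not apply
to finite models.

The proof below replaces unfolding, truncation, spare copies and games by one
construction. Its worlds are the triples $(u,v,i)$, for $i\leq n$, in which $u$
and $v$ have the same modal type of depth $i$. Above level $0$, a transition
moves both coordinates and lowers the level by one. At level $0$, only the first
coordinate has to follow the transitions of the original model. As a result
$(u,v,n)$ is \emph{fully} bisimilar to $u$, and $(v,u,n)$ to $v$. Exchanging the
coordinates respects everything except the transitions at level $0$, and for
$n=2^q$ a formula of quantifier rank $q$ cannot detect this defect from level
$n$. Writing $\equiv_q$ for agreement on such formulae, we get
\[
u\;\sim\;(u,v,n)\;\equiv_q\;(v,u,n)\;\sim\;v .
\]
So an invariant formula depends only on the modal type of depth $n$. The same
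line works for states. The auxiliary model is always locally full, and it is
finite when the given models are, so the four classes need no separate
treatment.

The ingredients have familiar ancestors. Turning a bisimulation into a model on
pairs goes back to Aczel and Mendler \cite{AczelMendler}, and pairs indexed by a
depth appear in Visser's layered bisimulations \cite{Visser}. The step
$\equiv_q$ is an instance of Gaifman locality \cite{Gaifman}, and exchanging
isomorphic regions inside one structure is a standard device in that subject
(cf.~\cite{Libkin}). What we add is the one-sided bottom level, which lets a
single, almost symmetric model represent both given points up to full
bisimilarity. The instance of locality that it needs is proved directly, by
halving an interval. No result of the works cited is assumed.

\section{Inquisitive modal logic and relational models}\label{sec:logic}

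The definitions in this section follow \cite{CO}.

\subsection{Models and support}

Fix a set $\PP$ of atoms, which may be infinite.

\begin{definition}[inquisitive modal models]
A \emph{model} $\M=(W,\Sigma,V)$ has a non-empty set $W$ of \emph{worlds}, whose
subsets are called \emph{states}, a valuation $V\colon\PP\to\wp(W)$, and for each
world $w$ a non-empty set $\Sigma(w)$ of states that is closed under subsets. We
put $\sigma(w):=\bigcup\Sigma(w)$.
\end{definition}

\begin{definition}[syntax and semantics]
Formulae of \inqml\ are built from atoms and $\bot$ by $\land$, $\to$, $\lori$,
$\kbox$ and $\ibox$. \emph{Support} at a state $s$ of $\M$ is defined by
\[
\begin{array}{lcl}
s\models p &\iff& s\subseteq V(p),\\
s\models\bot &\iff& s=\emptyset,\\
s\models\phi\land\psi &\iff& s\models\phi\text{ and }s\models\psi,\\
s\models\phi\lori\psi &\iff& s\models\phi\text{ or }s\models\psi,\\
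s\models\phi\to\psi &\iff& \text{every $t\subseteq s$ that supports $\phi$ supports $\psi$},\\
s\models\kbox\phi &\iff& \sigma(w)\models\phi\text{ for all }w\in s,\\
s\models\ibox\phi &\iff& t\models\phi\text{ for all $w\in s$ and $t\in\Sigma(w)$}.
\end{array}
\]
A formula is \emph{true} at a world $w$, written $w\models\phi$, if $\{w\}$
supports it. We abbreviate $\phi\to\bot$ by $\neg\phi$ and read the empty
conjunction as $\neg\bot$.
\end{definition}

By an immediate induction, support passes to subsets. Hence $s\models\neg\phi$
iff $\phi$ is true at no world of $s$. In particular, $\neg$ and $\land$ behave
classically at worlds.

\subsection{Bisimulation}

We use the relational form of the definition.

\begin{definition}[bisimulation]\label{def:bisim}
A \emph{bisimulation} between $\M$ and $\M'$ is a relation $Z$, linking worlds to
worlds and states to states, such that:
\begin{enumerate}
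\item[(i)] if $wZw'$, then the same atoms are true at $w$ and $w'$;
\item[(ii)] if $sZs'$, then each member of $s$ is linked to a member of $s'$,
and conversely;
\item[(iii)] if $wZw'$, then each member of $\Sigma(w)$ is linked to a member of
$\Sigma'(w')$, and conversely.
\end{enumerate}
We write $\M,x\sim\M',x'$ if some bisimulation links $x$ to $x'$.
\end{definition}

\subsection{Relational models and first-order logic}

\begin{definition}[relational models]
A \emph{relational model} $\MM$ is given by a model $(W,\Sigma,V)$ and a family
$S\subseteq\wp(W)$ that is closed under subsets and includes every $\Sigma(w)$.
We view it as a structure with disjoint sorts $W$ and $S$, the membership
relation, the relation $E=\{(w,s)\colon s\in\Sigma(w)\}$, and a predicate
$P_p=V(p)$ for each atom $p$. It is \emph{locally full} if $\sigma(w)\in S$ for
all $w$, and \emph{finite} if $W$ is.
\end{definition}

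Support, truth and bisimilarity in $\MM$ refer to the underlying model. A
\emph{world-property} (\emph{state-property}) over $\CC$ is a class $\KK$ of
pairs $(\MM,x)$ with $\MM\in\CC$ and $x\in W$ (respectively $x\in S$).
Definability and $\sim$-invariance of $\KK$ are understood relative to $\CC$. A
state-property is \emph{inquisitive} if it contains $(\MM,\emptyset)$ for every
$\MM\in\CC$ and is preserved when the state is replaced by a subset.

The easy direction of Theorem~\ref{main} follows from a first-order version of
Ciardelli's \emph{resolutions} \cite{CiardelliDiss}. Let $\w$ and $\s$ be
variables for worlds and states, and let $|\alpha|$ be the set of worlds that
satisfy $\alpha(\w)\in\FO$.

\begin{proposition}[resolutions]\label{prop:res}
For every formula $\phi$ of \inqml\ there is a finite non-empty set $\RR(\phi)$
of $\sim$-invariant formulae $\alpha(\w)\in\FO$ such that, in every relational
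model and for every $s\subseteq W$, whether or not $s\in S$,
\[
s\models\phi\iff s\subseteq|\alpha|\text{ for some }\alpha\in\RR(\phi).
\]
Consequently, the world-property and the state-property defined by $\phi$ are
$\FO$-definable and $\sim$-invariant.
\end{proposition}

\begin{proof}
Put $[\ni]\alpha:=\forall\w(\w\in\s\to\alpha(\w))$ and
$[E]\gamma:=\forall\s(E(\w,\s)\to\gamma(\s))$. By clauses (ii) and (iii) of
Definition~\ref{def:bisim} these operations preserve $\sim$-invariance, as do the
Boolean ones, and $P_p(\w)$ is invariant by clause (i). With $\alpha$ ranging
over $\RR(\phi)$, define
\begin{align*}
\RR(p)&:=\{P_p(\w)\},\qquad \RR(\bot):=\{\w\neq\w\},\\
\RR(\phi\land\psi)&:=\{\alpha\land\beta\colon\alpha\in\RR(\phi),\ \beta\in\RR(\psi)\},\\
\RR(\phi\lori\psi)&:=\RR(\phi)\cup\RR(\psi),\\
\RR(\phi\to\psi)&:=\{\textstyle\bigwedge_\alpha(\alpha\to f(\alpha))\colon
  f\text{ a map from }\RR(\phi)\text{ to }\RR(\psi)\},\\
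\RR(\kbox\phi)&:=\{\textstyle\bigvee_\alpha[E][\ni]\alpha\},\qquad
\RR(\ibox\phi):=\{[E]\textstyle\bigvee_\alpha[\ni]\alpha\}.
\end{align*}
The equivalence follows by induction. For implication, $s\models\phi\to\psi$ iff
for each $\alpha$ all subsets of $s\cap|\alpha|$ support $\psi$, iff for each
$\alpha$ there is $\beta\in\RR(\psi)$ with $s\cap|\alpha|\subseteq|\beta|$. For
$\kbox$, note that $[E][\ni]\alpha$ holds at $w$ iff
$\sigma(w)\subseteq|\alpha|$. The other cases restate the support clauses. Thus
$\bigvee_\alpha\alpha$ defines truth of $\phi$, and $\bigvee_\alpha[\ni]\alpha$
defines support.
\end{proof}

\section{Types of worlds and states}\label{sec:types}

Fix a finite set $\PP_0\subseteq\PP$. We describe a world by its atoms from
$\PP_0$ and by the combinations of types that occur together in its successor
states.

\begin{definition}[types]
We define finite sets $\Phi_i$ of formulae of modal depth at most $i$, starting
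from $\Phi_0:=\PP_0$. An \emph{$i$-type} is a conjunction, in a fixed order, of
exactly one of $\psi$ and $\neg\psi$ for each $\psi\in\Phi_i$. With $A$ ranging
over the non-empty sets of $i$-types, put
\[
\delta_A:=\Lori_{\tau\in A}\neg\tau
\qquad\text{and}\qquad
\Phi_{i+1}:=\PP_0\cup\{\ibox\delta_A\}_A .
\]
For a state $s$, let $\tp_i(s)$ be the set of $i$-types that are true at some
world of $s$. For a world $w$, let $\tp_i(w):=\tp_i(\{w\})$.
\end{definition}

Every world satisfies exactly one $i$-type, and this type determines its atoms
from $\PP_0$. Two further facts are immediate, for any world or state $x$, any
state $s$, and any non-empty set $A$ of $i$-types:\footnote{By \eqref{eq:delta},
$\neg\ibox\delta_A$ says that some successor state contains an instance of each
type in $A$. This is a special case of the modality of instantial neighbourhood
logic \cite{INL}. Types take the place of the characteristic formulae of
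\cite{CO}.}
\begin{align}
A\subseteq\tp_i(x)&\iff x\not\models\delta_A,\label{eq:delta}\\
A\subseteq\tp_i(s)&\iff A=\tp_i(t)\text{ for some }t\subseteq s.\label{eq:shrink}
\end{align}
Indeed, $\neg\tau$ fails at $x$ just when $\tau\in\tp_i(x)$, and $t$ is obtained
by keeping the worlds of $s$ whose types lie in $A$.

\begin{lemma}[matching]\label{lem:match}
If $u,v$ are worlds with $\tp_{i+1}(u)=\tp_{i+1}(v)$, then for every
$s\in\Sigma(u)$ there is $s'\in\Sigma(v)$ with $\tp_i(s')=\tp_i(s)$.
\end{lemma}

\begin{proof}
If $s=\emptyset$, take $s'=\emptyset$. Otherwise let $A:=\tp_i(s)$. By
\eqref{eq:delta}, the formula $\ibox\delta_A\in\Phi_{i+1}$ is false at $u$, hence
at $v$. So $A\subseteq\tp_i(t)$ for some $t\in\Sigma(v)$. By \eqref{eq:shrink}
some $s'\subseteq t$ has $\tp_i(s')=A$, and $s'\in\Sigma(v)$ by closure under
subsets.
\end{proof}

\section{The characterisation theorem}\label{sec:char}

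Let $\CC$ be one of the four classes in Theorem~\ref{main}. The substance of the
theorem lies in the next proposition.

\begin{proposition}\label{prop:key}
Let $\phi\in\FO$ have quantifier rank $q$ and one free variable, of either sort,
and let $\phi$ be $\sim$-invariant over $\CC$. Let $\PP_0$ consist of the atoms
whose predicates occur in $\phi$, and put $n:=2^q$. Then for all
$\MM,\MM'\in\CC$ and elements $x$ of $\MM$ and $x'$ of $\MM'$ of that sort,
\[
\tp_n(x)=\tp_n(x')\quad\Longrightarrow\quad
\bigl(\MM\models\phi(x)\iff\MM'\models\phi(x')\bigr).
\]
\end{proposition}

\subsection{The pair model}

Fix $q$, $n$, $\PP_0$, $\MM$ and $\MM'$ as in the proposition. Let
$(W,\Sigma,V)$ be the disjoint union of the models underlying $\MM$ and $\MM'$.
Passing to the union does not change types, since the support clauses never lead
out of a summand. For $0\leq i\leq n$ define the \emph{level}
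\[
L_i:=\{(u,v,i)\colon u,v\in W,\ \tp_i(u)=\tp_i(v)\}.
\]
The \emph{projection} $\pi$ and the \emph{reflection} $\rho$ are given by
\[
\pi(u,v,i):=u,\qquad\rho(u,v,i):=(v,u,i),
\]
and act on sets of triples by taking images.

\begin{definition}[pair model]\label{def:pair}
The relational model $\NN$ has the worlds $\bigcup_iL_i$ and the second sort
$\bigcup_i\wp(L_i)$. An atom of $\PP$ is true at $(u,v,i)$ iff it is true at $u$.
The successor states are
\begin{align*}
\hat\Sigma(u,v,i)&:=\{t\subseteq L_{i-1}\colon
   \pi t\in\Sigma(u)\text{ and }\pi\rho t\in\Sigma(v)\}\qquad(i>0),\\
\hat\Sigma(u,v,0)&:=\{t\subseteq L_0\colon\pi t\in\Sigma(u)\}.
\end{align*}
\end{definition}

Each of these families contains $\emptyset$ and is closed under subsets, and its
union lies within one level. So $\NN$ is a locally full relational model. It is
finite if $\MM$ and $\MM'$ are. In all four cases, therefore, $\NN\in\CC$.

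Suppose that $x,y$ are two worlds or two states over $W$ with
$\tp_i(x)=\tp_i(y)$. We pair them to an element of $\NN$ by putting
$\langle x,y\rangle_i:=(x,y,i)$ for worlds and
$\langle x,y\rangle_i:=L_i\cap(x\times y\times\{i\})$ for states. Then
\begin{equation}\label{eq:pair}
\pi\langle x,y\rangle_i=x\qquad\text{and}\qquad\pi\rho\langle x,y\rangle_i=y.
\end{equation}
For states this holds because each world of either state has a partner of the
same $i$-type in the other.

\begin{lemma}[projection]\label{lem:proj}
The graph of $\pi$ is a bisimulation between $\NN$ and $(W,\Sigma,V)$.
\end{lemma}

\begin{proof}
Clauses (i) and (ii) hold by definition, and $t\in\hat\Sigma(u,v,i)$ implies
$\pi t\in\Sigma(u)$. It remains to find, for $s\in\Sigma(u)$, some
$t\in\hat\Sigma(u,v,i)$ with $\pi t=s$. If $i=0$, take $t:=\langle s,s\rangle_0$.
If $i>0$, Lemma~\ref{lem:match} gives $s'\in\Sigma(v)$ with
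$\tp_{i-1}(s')=\tp_{i-1}(s)$, and we take $t:=\langle s,s'\rangle_{i-1}$. Both
choices work by \eqref{eq:pair}.
\end{proof}

\subsection{Symmetry above a gap}

Every element of $\NN$ other than $\emptyset$ has a unique level $i$, as a member
or a subset of $L_i$. The reflection $\rho$ is an involution of each sort that
preserves levels and fixes $\emptyset$. In this subsection, first-order formulae
use predicates $P_p$ only for $p\in\PP_0$. Two facts about atomic formulae can be
read off Definition~\ref{def:pair}.
\begin{enumerate}
\item[(a)] An atomic formula is false of two elements whose levels differ by more
than one.
\item[(b)] An atomic formula keeps its truth value when $\rho$ is applied to all
its arguments, provided that none of them is a world of level $0$.
\end{enumerate}
For equality and membership, (b) holds because $\rho$ is a bijection. For $P_p$
it holds because the two coordinates of a world agree on $\PP_0$, and for $E$
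because the clause for $i>0$ is symmetric in the coordinates.

For a non-empty interval $I\subseteq\{0,\dots,n\}$, call an element \emph{below}
$I$ if its level is less than $\min I$, and \emph{above} $I$ if its level exceeds
$\max I$. The state $\emptyset$ counts as both.

\begin{lemma}[reflection]\label{lem:refl}
Let $I$ be an interval of $2^m$ levels, $\abar$ a tuple of elements below $I$,
and $\bbar$ a tuple of elements above $I$. If $\psi\in\FO$ has quantifier rank at
most $m$, then
\[
\NN\models\psi(\abar,\bbar)\iff\NN\models\psi(\abar,\rho\bbar).
\]
\end{lemma}

\begin{proof}
We use induction on $\psi$, for all $m$, $I$, $\abar$ and $\bbar$ at once.

Let $\psi$ be atomic, and recall that $\rho\emptyset=\emptyset$. If all its
arguments are below $I$, none of them changes. If all are above $I$, all are
reflected and (b) applies. Otherwise there are two arguments, different from
$\emptyset$ and on opposite sides of $I$, and both sides are false by (a). The
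Boolean steps are trivial.

Let $\psi=\exists\mathtt{y}\,\chi$, with $\mathtt{y}$ of either sort, so that
$m\geq1$. Suppose that $\NN\models\chi(\abar,\bbar,c)$. Split $I$ into its lower
and upper halves, of $2^{m-1}$ levels each. The witness $c$ is below the upper
half or above the lower half. In the first case, add $c$ to $\abar$; the
induction hypothesis for the upper half gives
$\NN\models\chi(\abar,\rho\bbar,c)$. In the second case, add $c$ to $\bbar$; the
induction hypothesis for the lower half gives
$\NN\models\chi(\abar,\rho\bbar,\rho c)$. Either way
$\NN\models\psi(\abar,\rho\bbar)$. The converse is the same argument applied to
$\rho\bbar$.
\end{proof}

\subsection{Expressive completeness}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $z:=\langle x,x'\rangle_n$. The bisimulation of Lemma~\ref{lem:proj} remains
a bisimulation when its range is restricted to the worlds and states of one
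summand. So \eqref{eq:pair} gives $\NN,z\sim\MM,x$ and $\NN,\rho z\sim\MM',x'$.
Therefore
\[
\MM\models\phi(x)\iff\NN\models\phi(z)\iff\NN\models\phi(\rho z)
\iff\MM'\models\phi(x').
\]
The outer equivalences hold by invariance, since $\NN\in\CC$. The middle one is
Lemma~\ref{lem:refl} with $I=\{0,\dots,2^q-1\}$, with $\abar$ empty and
$\bbar=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{prop:res} gives the direction from left to right. Conversely,
let $\KK$ be defined by $\phi\in\FO$ and $\sim$-invariant over $\CC$, and choose
$\PP_0$ and $n$ as in Proposition~\ref{prop:key}. Put
\[
\BB:=\{\tp_n(x)\colon\MM\in\CC,\ \MM\not\models\phi(x)\},
\qquad
\theta:=\bigwedge_{A\in\BB}\delta_A .
\]
The set $\BB$ is finite. Its members are non-empty, because an inquisitive
property holds of the empty state. So $\theta$ is a formula of \inqml, of modal
depth at most $n$. We show that it defines $\KK$ over $\CC$.

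If $(\MM,x)\notin\KK$, then $\tp_n(x)\in\BB$, and $x\not\models\theta$ by
\eqref{eq:delta}. If $x\not\models\theta$, then $A\subseteq\tp_n(x)$ for some
$A\in\BB$. When $x$ is a world, this means $A=\tp_n(x)$, and
Proposition~\ref{prop:key} gives $(\MM,x)\notin\KK$. When $x$ is a state,
\eqref{eq:shrink} gives $t\subseteq x$ with $\tp_n(t)=A$, and $t$ belongs to the
second sort of $\MM$ because $x$ does. Then $(\MM,t)\notin\KK$ by
Proposition~\ref{prop:key}, and so $(\MM,x)\notin\KK$ because $\KK$ is
inquisitive.
\end{proof}

\begin{remark}
Ciardelli and Otto show that the theorem fails over \emph{full} models, those
with $S=\wp(W)$. The proof shows where fullness interferes. A full version of
$\NN$ would have states that meet both level $0$ and level $n$, and these would
bridge every gap.
\end{remark}

\section{Conclusion}

Section~\ref{sec:logic} placed \inqml\ inside the $\sim$-invariant fragment of
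$\FO$ by a single induction. Section~\ref{sec:types} supplied the one modal fact
needed for the converse, that worlds of equal type have successor states of equal
type one level down. In Section~\ref{sec:char} this fact made the projection of
the pair model a bisimulation, and the reflection showed that an invariant
formula of quantifier rank $q$ depends only on types of depth $2^q$. The
resulting modal formula has depth at most $2^q$, which is the bound stated in
\cite{CO}.

The construction is not tied to information states. Over Kripke models, let the
successors of $(u,v,i)$ be the triples $(u',v',i-1)\in L_{i-1}$ with $uRu'$ and
$vRv'$ if $i>0$, and the triples $(u',v',0)\in L_0$ with $uRu'$ if $i=0$. With
the usual modal types, the same two lemmas then prove the theorems of van Benthem
and Rosen. The pair model does not satisfy the $S5$ conditions, so the epistemic
characterisation of \cite{COepistemic} lies outside the scope of this argument.

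\end{document}
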